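\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{myclaim}{Claim}

\title{Fault-Tolerant Flow Augmentation --- Without Steiner Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that we own $\ell$ arc-disjoint $s$-$t$ paths in a directed graph and
wish to buy further arcs, so that $\ell$ such paths remain after any one
\emph{vulnerable} arc fails. Adjiashvili, Hommelsheim, M\"uhlenthaler and
Schaudt proved that a cheapest purchase can be found in polynomial time for
every fixed $\ell$, and deduced a $2$-approximation for Fault-Tolerant
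$\ell$-Flow. Their proof depends on the Feldman--Ruhl algorithm for Directed
Steiner Forest. We give a short proof that uses only the Max-Flow Min-Cut
Theorem, one cycle-cancelling argument and one shortest path computation. On
graphs with $n$ vertices and $m$ arcs, the running time drops from
$O(mn^{6\ell-2}+n^{6\ell-1}\log n)$ to $O(mn^{2\ell-1}+n^{2\ell}\log n)$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{Fault-Tolerant $\ell$-Flow} problem is a network design problem in
which only some of the arcs can fail. Fix an integer $\ell\geq 1$. We are given
a directed graph $D=(V,A)$, distinct terminals $s$ and $t$, and a set
$M\subseteq A$ of \emph{vulnerable} arcs. All other arcs are \emph{safe}. Call a
set $Z\subseteq A$ \emph{fault-tolerant} if it contains $\ell$ arc-disjoint
$s$-$t$ paths, and so does $Z\setminus\{e\}$ for each $e\in M$.

\begin{framed}
\noindent
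\begin{tabular}{lp{0.78\linewidth}}
\multicolumn{2}{l}{\textit{Fault-Tolerant $\ell$-Flow}}\\
\textbf{Instance:} & $D$, $s$, $t$ and $M$ as above, and a cost $c_a\geq 0$ for
each arc $a$.\\
\textbf{Task:} & Compute a cheapest fault-tolerant set.
\end{tabular}
\end{framed}

Without failures this is a minimum-cost flow problem. A natural strategy is
therefore to buy $\ell$ disjoint paths first and to protect them afterwards. The
second step is the subject of this paper.

\begin{framed}
\noindent
\begin{tabular}{lp{0.78\linewidth}}
\multicolumn{2}{l}{\textit{Fault-Tolerant $\ell$-Flow Augmentation}}\\
\textbf{Instance:} & $D$, $s$, $t$, $M$ and $c$ as above, and a set
$X_0\subseteq A$ containing $\ell$ arc-disjoint $s$-$t$ paths.\\
\textbf{Task:} & Compute a cheapest $Y\subseteq A\setminus X_0$ for which
$X_0\cup Y$ is fault-tolerant.
\end{tabular}
\end{framed}

\subsection{Results}

Both problems were introduced by Adjiashvili, Hommelsheim, M\"uhlenthaler and
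Schaudt~\cite{AHMS}. Their main theorem says that the augmentation problem can
be solved exactly in time $O(mn^{6\ell-2}+n^{6\ell-1}\log n)$, where $n=|V|$ and
$m=|A|$~\cite[Theorems~18 and~19]{AHMS}. They characterize feasible solutions by
the strong components of a residual graph, put these components in a suitable
order, and assemble them by dynamic programming. Pricing the components takes up
to $n^{2\ell}$ calls to the algorithm of Feldman and Ruhl~\cite{FR} for Directed
Steiner Forest with $\ell$ terminal pairs. The correctness of that algorithm is
a substantial theorem in its own right.

We prove the same theorem, with the smaller running time
$O(mn^{2\ell-1}+n^{2\ell}\log n)$ (Theorems~\ref{thm:optimal}
and~\ref{thm:time}). Neither Steiner problems nor strong components appear. The
main observation is that a set $Y$ is feasible exactly when \emph{one} flow of
value $\ell$ exists in a network where the arcs of $Y$ have \emph{unbounded}
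capacity. This helps because a flow, unlike a system of paths between prescribed
terminal pairs, allows its cycles to be cancelled. After cancelling, the flow
can be carried out by $\ell$ identical tokens in such a way that all tokens
using an arc cross it together. Each arc is then paid for once, and an optimal
augmentation is a cheapest sequence of token moves.

As in~\cite{AHMS}, a $2$-approximation for Fault-Tolerant $\ell$-Flow follows at
once. The proof also works for undirected graphs.

\subsection{Related Work}

The closest work is~\cite{AHMS}, which contains the only earlier proof that we
know of. We take from it the normalization of $X_0$, the idea of making the
reversed paths available for free, the idea of recording one position on each
path in an auxiliary shortest path problem, and the derivation of
Corollary~\ref{cor:apx}. None of its results is assumed. That paper also
describes fault tolerance by a flow of value $\ell+1$, in which the purchased
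arcs have finite capacity, and uses it for an $(\ell+1)$-approximation.

Token games are a classical tool. Fortune, Hopcroft and Wyllie~\cite{FHW} move
pebbles through an acyclic graph to find disjoint paths, and the algorithm
of~\cite{AHMS} for Fault-Tolerant Path on acyclic graphs moves identical units
of flow from layer to layer. Feldman and Ruhl~\cite{FR} use a more elaborate
game, with compound moves that handle cycles.

Connecting sources to destinations that are not matched in advance was studied
by Li, McCormick and Simchi-Levi~\cite{LMS}. Bentert, Fomin, Golovach and
Morelle~\cite{BFGM} treat this problem by pushing flow around cycles, and apply
it to Fault-Tolerant Path after guessing the vulnerable arcs of a solution.
Lemma~\ref{lem:order} uses the same standard kind of exchange. To our knowledge,
the new points here are the reformulation in Lemma~\ref{lem:flow} and the fact
that the moves can be ordered consistently with the given paths.

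For undirected graphs and more than one failure, Chekuri and Jain~\cite{CJ} give
approximation algorithms that are also based on augmentation.

\subsection{Notation}

Parallel arcs are allowed, and paths are simple. A \emph{cut} is a set
$U\subseteq V$ with $s\in U$ and $t\notin U$. We write $\delta^+_Z(U)$ and
$\delta^-_Z(U)$ for the arcs of $Z$ that leave and enter $U$, respectively. An
\emph{$\ell$-flow} is an integral $s$-$t$ flow of value $\ell$ that respects the
capacities. Its \emph{support} is the set of arcs with positive flow.

We use the Max-Flow Min-Cut Theorem in the following form (see~\cite{Sch}): a
network with capacities in $\mathbb{Z}_{\geq0}\cup\{\infty\}$ has an $\ell$-flow
if and only if the arcs leaving each cut have total capacity at least $\ell$.
For unit capacities this is Menger's Theorem. Two statements are marked with
$(\ast)$; their routine proofs are in the appendix.

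\subsection{Organization}

Section~\ref{sec:flow} expresses feasibility by a flow, and
Section~\ref{sec:order} orders the arcs of this flow. The algorithm and its
consequences are in Section~\ref{sec:algorithm}. We close with two questions in
Section~\ref{sec:conclusions}.

\section{Fault-Tolerant Flow Augmentation}\label{sec:augmentation}

Consider an instance of the augmentation problem. Choose arc-disjoint $s$-$t$
paths $P_1,\dots,P_\ell$ in $X_0$ and let $X$ be their union. We may assume that
$X_0=X$. Indeed, replace $X_0$ by $X$ and give cost zero to the arcs of
$X_0\setminus X$. Supersets of fault-tolerant sets are fault-tolerant, so adding
or removing $X_0\setminus X$ translates solutions between the two instances at
equal cost. From now on, a set $Y\subseteq A\setminus X$ is \emph{feasible} if
$X\cup Y$ is fault-tolerant.

\subsection{Feasible Solutions and Flows}\label{sec:flow}

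For $Y\subseteq A\setminus X$, let $N(Y)$ be the network on $V$ with the
following three kinds of arcs.
\begin{center}
\begin{tabular}{llcc}
kind & arcs & capacity & cost\\ \hline
\emph{forward} & the safe arcs of $X$ & $1$ & $0$\\
\emph{backward} & a new arc $vu$ for every arc $uv\in X$ & $\infty$ & $0$\\
\emph{extra} & the arcs $a\in Y$, safe or vulnerable & $\infty$ & $c_a$
\end{tabular}
\end{center}

\begin{lemma}\label{lem:flow}
A set $Y\subseteq A\setminus X$ is feasible if and only if $N(Y)$ has an
$\ell$-flow.
\end{lemma}

\begin{proof}
Let $U$ be a cut. Each path $P_i$ leaves $U$ exactly once more than it enters
$U$, so
\[
|\delta^+_{X\cup Y}(U)| \;=\; \ell+|\delta^-_X(U)|+|\delta^+_Y(U)|\enspace.
\]
Call $U$ \emph{tight} if the last two terms vanish. By Menger's Theorem, $Y$ is
feasible if and only if no vulnerable arc of $X$ leaves a tight cut.

The same two terms count the backward arcs and the extra arcs that leave $U$ in
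$N(Y)$. Hence the capacity of $U$ in $N(Y)$ is $\ell-|\delta^+_{X\cap M}(U)|$ if
$U$ is tight, and infinite otherwise. So $Y$ is feasible if and only if every
cut has capacity at least $\ell$, that is, if and only if $N(Y)$ has an
$\ell$-flow.
\end{proof}

\subsection{Ordering the Arcs of a Flow}\label{sec:order}

For arcs $a$ and $b$ of $N(Y)$, write $a\to b$ if
\begin{itemize}
\item[(i)] the head of $a$ is the tail of $b$, or
\item[(ii)] $a$ and $b$ are forward arcs of the same path $P_i$, and $a$ comes
strictly before $b$ on $P_i$.
\end{itemize}

\begin{lemma}\label{lem:order}
If $N(Y)$ has an $\ell$-flow, then it has one whose support can be listed so
that $a$ appears before $b$ whenever $a\to b$.
\end{lemma}

\begin{proof}
Choose an $\ell$-flow $f$ that minimizes the total flow on forward arcs and,
subject to this, the total flow on all arcs. It suffices to show that the
relation $\to$ has no cycle on the support of $f$, since we can then take a
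topological order.

Suppose that $a_1\to a_2\to\dots\to a_r\to a_{r+1}=a_1$, where $a_1,\dots,a_r$
are distinct arcs of the support. Define a path $Q_j$ from the head of $a_j$ to
the tail of $a_{j+1}$ as follows. If (i) holds for this pair, $Q_j$ has no arcs.
Otherwise (ii) holds, and $Q_j$ is the part of $P_i$ between the two arcs. Then
$a_1Q_1a_2Q_2\cdots a_rQ_r$ is a closed walk.

Push one unit around this walk in the opposite direction: for each $j$, decrease
$f(a_j)$ by one, and increase $f$ by one on the backward arc of each arc of
$Q_j$. This preserves the net outflow at every vertex. No value becomes
negative, and only arcs of infinite capacity gain flow. So the result is again
an $\ell$-flow in $N(Y)$.

If some $a_j$ is a forward arc, the total flow on forward arcs has decreased.
Otherwise that total is unchanged and no $Q_j$ has an arc, so the total flow on
all arcs has decreased. Both cases contradict the choice of $f$.
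\end{proof}

\subsection{Exact and Approximation Algorithms}\label{sec:algorithm}

We play a game with $\ell$ identical tokens on the network
$N=N(A\setminus X)$. A \emph{position} consists of the multiset of vertices
occupied by the tokens, together with a \emph{marker}
$p_i\in\{0,1,\dots,|P_i|\}$ for each path, where $|P_i|$ is the number of arcs
of $P_i$. Initially, all tokens are on $s$ and all markers are $0$. There are
two kinds of \emph{moves}.
\begin{enumerate}
\item Along a backward or extra arc $uv$, move any positive number of the tokens
on $u$ to $v$. This move has the cost of the arc, however many tokens take part.
\item Along a forward arc $uv$ that is the $j$-th arc of $P_i$ with $j>p_i$,
move one token from $u$ to $v$ and set $p_i:=j$. This move is free.
\end{enumerate}
The only purpose of the markers is to prevent a forward arc from being used
twice. A \emph{play} is a sequence of moves that leads from the initial position
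to a position with all tokens on $t$. Its cost is the sum of the costs of its
moves.

Let $\mathcal{G}$ be the weighted digraph with one \emph{node} for each position
and one \emph{link} for each move available in that position. A cheapest play is
found by a shortest path computation in $\mathcal{G}$. This gives
Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Augmentation by moving tokens}\label{alg:main}
\begin{algorithmic}[1]
\STATE Build $\mathcal{G}$ and compute a cheapest play. If no play exists,
report infeasibility and stop.
\RETURN the set of extra arcs used by this play.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:optimal}
Algorithm~\ref{alg:main} returns a cheapest feasible set, or correctly reports
that no feasible set exists.
\end{theorem}

\begin{proof}
We translate plays into feasible sets and back without increasing the cost.

\begin{myclaim}\label{clm:sound}
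The set $Y$ of extra arcs used by a play is feasible, and $c(Y)$ is at most the
cost of the play.
\end{myclaim}

Let $f(a)$ be the number of tokens moved along the arc $a$, summed over all
moves. A move along the $j$-th arc of $P_i$ requires $p_i<j$ and sets $p_i=j$.
Markers never decrease, so $f(a)\leq1$ for every forward arc $a$. All $\ell$
tokens start on $s$ and end on $t$, so $f$ is an $\ell$-flow in $N(Y)$. By
Lemma~\ref{lem:flow}, the set $Y$ is feasible. The play pays for each arc of $Y$
at least once, which proves Claim~\ref{clm:sound}.

\begin{myclaim}\label{clm:complete}
For every feasible set $Y$ there is a play of cost at most $c(Y)$.
\end{myclaim}

By Lemma~\ref{lem:flow}, the network $N(Y)$ has an $\ell$-flow. Take the flow
$f$ and the list given by Lemma~\ref{lem:order}. For each arc $a$ of the list in
turn, move $f(a)$ tokens along $a$.

We check that the move along $a=uv$ is legal when its turn comes. Let
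$f^{\mathrm{in}}(u)$ and $f^{\mathrm{out}}(u)$ be the flow into and out of $u$.
By~(i), all arcs of the list that enter $u$ have already been handled. So $u$
has received $f^{\mathrm{in}}(u)$ tokens, plus the $\ell$ initial tokens if
$u=s$. By flow conservation, this is at least $f^{\mathrm{out}}(u)$ in total. At
most $f^{\mathrm{out}}(u)-f(a)$ tokens have left $u$, so at least $f(a)$ are
present. If $a$ is a forward arc, say the $j$-th arc of $P_i$, then $f(a)=1$.
Moreover, by~(ii) only earlier arcs of $P_i$ have been used as forward arcs, so
$p_i<j$.

After the last move, all tokens are on $t$, again by flow conservation. Every
arc of $N(Y)$ is used in at most one move, so the play costs at most $c(Y)$.
This proves Claim~\ref{clm:complete}, and the two claims together prove the
theorem.
\end{proof}

A position is described by $2\ell$ entries with at most $n$ values each. So
$\mathcal{G}$ has at most $n^{2\ell}$ nodes, and the algorithm is polynomial for
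fixed $\ell$. Counting the links gives the precise bound.

\begin{theorem}[$\ast$]\label{thm:time}
For every fixed $\ell$, Algorithm~\ref{alg:main} takes time
$O(mn^{2\ell-1}+n^{2\ell}\log n)$.
\end{theorem}

The approximation result now follows by the argument of~\cite{AHMS}. Given a
feasible instance of Fault-Tolerant $\ell$-Flow, compute a cheapest union $X_0$
of $\ell$ arc-disjoint $s$-$t$ paths by a minimum-cost flow
algorithm~\cite{Sch}. Then compute an optimal augmentation $Y$ of $X_0$ and
return $X_0\cup Y$. Let $Z^*$ be a cheapest fault-tolerant set. It contains
$\ell$ arc-disjoint $s$-$t$ paths, so $c(X_0)\leq c(Z^*)$. The set
$Z^*\setminus X_0$ is a feasible augmentation, so $c(Y)\leq c(Z^*)$.

\begin{corollary}\label{cor:apx}
For every fixed $\ell$, Fault-Tolerant $\ell$-Flow can be approximated within a
factor of $2$ in polynomial time.
\end{corollary}

Both problems can also be posed for edge-disjoint paths in an undirected graph,
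and no new idea is needed there.

\begin{proposition}[$\ast$]\label{prop:undirected}
For every fixed $\ell$, the undirected augmentation problem can be solved in
time $O(mn^{2\ell-1}+n^{2\ell}\log n)$, and Corollary~\ref{cor:apx} holds for
undirected graphs.
\end{proposition}

\section{Conclusions and Future Work}\label{sec:conclusions}

Protecting $\ell$ given paths against one failure amounts to buying
uncapacitated arcs for a single flow of value $\ell$. All arcs of finite
capacity lie on the given paths and can be used in the order of these paths.
This is why $\ell$ tokens and $\ell$ markers suffice.

We leave two questions unanswered. The first is whether the augmentation problem
can be solved in time $g(\ell)\cdot(n+m)^{O(1)}$ for some function $g$. The
second, raised in~\cite{AHMS}, is whether Fault-Tolerant $\ell$-Flow itself can
be solved exactly in polynomial time for fixed $\ell\geq2$. Our argument does
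not apply to it directly, because the markers require the paths to be known in
advance.

\appendix

\section{Proofs Omitted from Section~\ref{sec:algorithm}}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
The paths $P_1,\dots,P_\ell$ are found in time $O(\ell(n+m))$ by augmenting
paths and flow decomposition. Each has at most $n-1$ arcs, so each marker takes
at most $n$ values. The network $N$ has at most $2m$ arcs.

A link of $\mathcal{G}$ is determined by the arc used, the markers before the
move, the number $q$ of moving tokens, and the locations of the other $\ell-q$
tokens. As $n\geq2$, the number of links is at most
\[
2m\cdot n^{\ell}\cdot\sum_{q=1}^{\ell}n^{\ell-q}\;\leq\;4mn^{2\ell-1}\enspace.
\]
Store the nodes in an array indexed by the markers and the sorted token
locations. For fixed $\ell$, we then build $\mathcal{G}$ by running through the
choices above, in constant time per choice.

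On a digraph with $\nu$ nodes, $\mu$ links and non-negative lengths, Dijkstra's
algorithm finds shortest paths from one node to all others in time
$O(\mu+\nu\log\nu)$~\cite{FT}. We run it from the initial position and select a
nearest position with all tokens on $t$. Since $\nu\leq n^{2\ell}$ and
$\mu\leq4mn^{2\ell-1}$, the bound follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:undirected}]
Orient each path $P_i$ from $s$ to $t$. Define $N(Y)$ as before, except that
each edge of $Y$ gives two opposite extra arcs, both with the cost of the edge.
The network $N$ still has at most $2m$ arcs, so the running time is unchanged.

The number of edges of $X\cup Y$ that cross a cut $U$ is
$\ell+2|\delta^-_X(U)|+|\delta_Y(U)|$, where $\delta_Y(U)$ is the set of edges
of $Y$ with exactly one end in $U$. This number equals $\ell$ exactly when no
backward or extra arc leaves $U$. So the proof of Lemma~\ref{lem:flow} applies,
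and the proof of Lemma~\ref{lem:order} needs no change.

Claim~\ref{clm:sound} holds for the set of edges underlying the extra arcs used.
In Claim~\ref{clm:complete}, the list cannot contain two opposite arcs $a$ and
$b$, because $a\to b$ and $b\to a$. Hence each edge of $Y$ is paid for at most
once, and the algorithm is exact. Finally, a cheapest union of $\ell$
edge-disjoint $s$-$t$ paths is again found by a minimum-cost flow
computation~\cite{Sch}, so the argument for Corollary~\ref{cor:apx} applies as
well.
\end{proof}

\end{document}
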